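# Soliton gap and devil's staircase of quantum Wigner chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Coulomb chain on a periodic substrate locks into commensurate structures, which form a devil's staircase as a function of the mismatch. Mean-field theory predicts that, under Kac's scaling, the steps for $N$ ions shrink as $1/\ln N$. We determine the scaling of the widest step for the discrete quantum Frenkel-Kontorova Hamiltonian, with no continuum, semiclassical or weak-substrate approximation. For clamped ends we prove that this width and the soliton gap both scale as $N^{-\min(\kappa^2,1)+o(1)}$, where $\kappa$ is an explicit effective Planck constant containing the Bloch mass of one ion. The same power bounds every step on a ring. The logarithmic law therefore fails at every $\hbar>0$, and the exponent has a sharp transition at $\kappa=1$.

*Introduction.* When the natural spacing of an elastic chain does not match the period of a substrate, no configuration satisfies both. The chain can relieve this frustration by locking to the substrate and confining the mismatch to solitons. In the Frenkel-Kontorova (FK) model and in related spin chains, the soliton density then follows a devil's staircase [1].

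Coulomb forces modify this picture, because the stiffness grows logarithmically with the wavelength [2]. Trapped ions in optical lattices realize this situation [3], and their quantum regime has been studied numerically [4]. Menu et al. [5] mapped the continuum limit onto a long-range Thirring model and then onto a spin chain. Dropping quantum fluctuations, they found steps of width about $\zeta(2)/(n^2\ln N)$ for structures of period $n$. For very strong fluctuations they expected an incommensurate phase. A later classical analysis of the discrete chain gave the same logarithmic law [6].

For lattice electrons with Coulomb repulsion, bosonization and exact diagonalization point to very weak pinning at small coupling [7]. A variational state gives an exponentially small condensation energy [8]. For short-range models there are rigorous results on the Berezinskii-Kosterlitz-Thouless phase [9] and on its boundary [10]. None of these works determines the soliton gap of the Coulomb chain.

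In this work we obtain its exponent for all values of Planck's constant and of the substrate depth, by proving matching upper and lower bounds.

*Solitons in a Wigner chain.* We use the FK Hamiltonian of Ref. [5], with ion mass $m$, stiffness $K$, and a substrate of depth $V_0$ and period $a$. The natural spacing is $(n_0+\delta)a$, with $n_0$ an integer and $\delta$ the mismatch. In terms of the phases $\theta_j=2\pi(x_j/a-jn_0)$, the Hamiltonian at $\delta=0$ is

$$
H=\sum_{j=1}^N\Big(-\frac{\partial_j^2}{2\mu}-v\cos\theta_j\Big)+\frac g2\,\mathcal B(\theta),\qquad
\mathcal B(\theta)=\sum_{j}\sum_{r=1}^N\frac{(\theta_{j+r}-\theta_j)^2}{r^3},\tag{1}
$$

where $\mu=ma^2/(2\pi\hbar)^2$, $v=V_0$ and $g=Ka^2/4\pi^2$.

The soliton number $Q\in\mathbb Z$ is fixed by the boundary conditions. In the *clamped chain*, the sum in $\mathcal B$ runs over $j\in\mathbb Z$, with $\theta_j=0$ for $j\le0$ and $\theta_j=2\pi Q$ for $j>N$. In the *ring*, which is the geometry of Ref. [5], there are $2N$ mobile ions and $\theta_{j+2N}=\theta_j+2\pi Q$. Freezing half of the ring gives the clamped chain. Statements refer to the clamped chain unless the ring is named.

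Let $E_Q=E_{-Q}$ be the ground-state energy, and let $\Delta=E_1-E_0$ be the soliton gap. Up to a constant, the mismatch adds $-Ka^2S_N\,\delta\,Q$ to the energy, where $S_N=\sum_{r\le N}1/r$. The step $Q$ of the staircase is the interval of $\delta$ in which $Q$ minimizes the total energy. We denote its width by $W_Q$.

*Two inequalities for the order parameter.* The quantity $\mathcal M=\langle\cos(\theta_j/2)\rangle$ changes sign between adjacent wells and thus measures locking. On a weakly confined ring it obeys

$$
4\mathcal M\sum_j\mathrm{Cov}\Big(\cos\frac{\theta_0}2,\cos\frac{\theta_j}2\Big)\le\sqrt{\partial_\mu\mathcal M\,\partial_v\mathcal M}.\tag{2}
$$

Slowly decaying correlations therefore force order, as in Menshikov's argument for percolation [11].

Order in turn forces a gap. Let $\theta(x)$ interpolate the $\theta_j$ linearly, and add $\int_0^{N+1}[\frac w2(\partial_x\theta)^2-u\cos\theta]\,dx$ to $H$, with $u,w\ge0$. The gap of this auxiliary chain satisfies

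$$
\Delta_{u,w}\ge8\sqrt{uw}\,\min_x\langle\cos(\theta(x)/2)\rangle^2,\tag{3}
$$

where the average is taken at $Q=0$ and $u=w=0$. This is a quantum form of Bogomolny's bound, modelled on the surface-tension inequality of Bricmont, Lebowitz and Pfister [12]. Both inequalities follow from Ginibre's method of duplicate variables [13] (Appendices A and B).

*Thermodynamic limit.* As in Ref. [5], we apply Kac's scaling $K=K_0/\ln N$, or $g=g_0/\ln N$. Let $m^*$ be the effective mass at the bottom of the lowest Bloch band of one ion in the substrate, and let $\mu^*=\mu m^*/m$. Define

$$
\kappa=\frac1{4\pi\sqrt{\mu^*g_0}}=\frac{\pi\hbar}{a^2\sqrt{m^*K_0}}.\tag{4}
$$

In terms of the rescaled Planck constant $\beta_0^2$ of Ref. [5], $\kappa^2=(3\beta_0^4/32\pi^2)\,m/m^*$.

**Theorem.** *For all positive $\hbar,m,a,K_0,V_0$,*

$$
\lim_{N\to\infty}\frac{\ln\Delta}{\ln N}=-\min(\kappa^2,1).\tag{5}
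$$

The exponent has a simple heuristic reading. At length $N^s$ the stiffness is $g_0s$, and $\cos\theta$ has scaling dimension $\kappa/\sqrt s$. The pinning action of a space-time block of that size is then $N^{2s-2\kappa\sqrt s}$. It returns to order one at $s=\kappa^2$, so the soliton has width $N^{\kappa^2}$ and fits in the chain only if $\kappa<1$.

The proof does not use this scaling argument. The lower bound (Appendix B) combines a sum rule with Eqs. (2) and (3). The upper bound (Appendix C) is an exact multiscale expansion with positive weights.

*Devil's staircase.* Appendix A shows that, for all $N$ and all parameters,

$$
W_Q\le W_0=\frac{2\Delta}{Ka^2S_N}<\frac{\zeta(2)}{S_N},\qquad W_Q^{\rm ring}\le W_0.\tag{6}
$$

Since $KS_N\to K_0$, the theorem gives

$$
\max_QW_Q=N^{-\min(\kappa^2,1)+o(1)},\qquad \max_QW_Q^{\rm ring}\le N^{-\min(\kappa^2,1)+o(1)}.\tag{7}
$$

If instead $\hbar\to0$ is taken first, then $W_0\ln N\to\zeta(2)$ (Appendix A). The logarithmic law of Refs. [5,6] thus describes the classical chain, whereas any fixed $\hbar>0$ makes all steps shrink at least as a power of $N$.

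For $\kappa<1$ the gap exceeds that of a chain without substrate by a power of $N$. For $\kappa\ge1$ the two gaps have the same exponent. The regimes meet on the line

$$
\beta_0^2=4\pi\sqrt{2m^*/3m}.\tag{8}
$$

This line does not approach $\beta_0=0$ as $V_0\to0$. Every nonzero substrate locks a long enough chain when $\beta_0^2<4\pi\sqrt{2/3}$.

*Experimental realizations.* With the unscaled constant $\beta^2=\beta_0^2\sqrt{\ln N}$, the suppression factor is $N^{-\kappa^2}=\exp[-(3\beta^4/32\pi^2)\,m/m^*]$. Reference [5] quotes $\beta^2\lesssim0.1$ for ion chains, where this factor is very close to one. Our asymptotic result is therefore compatible with the estimates for mesoscopic chains in Ref. [6]. It suggests that a sizeable suppression requires $\beta^2\gtrsim10$.

*Conclusions.* We have determined the exponent of the soliton gap and of the widest step of the Kac-scaled quantum Wigner chain. The substrate depth enters only through the band mass. We have not proved a matching lower bound on the ring, nor found the individual exponents of the narrower steps.

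## References

[1] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983); P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[2] H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).

[3] A. Bylinskii, D. Gangloff, I. Counts, and V. Vuletić, Nat. Mater. **15**, 717 (2016).

[4] I. García-Mata, O. V. Zhirov, and D. L. Shepelyansky, Eur. Phys. J. D **41**, 325 (2007); P. M. Bonetti et al., Phys. Rev. Research **3**, 013031 (2021).

[5] R. Menu, J. Yago Malo, V. Vuletić, M. L. Chiofalo, and G. Morigi, Phys. Rev. B **110**, 155121 (2024), arXiv:2311.14396.

[6] R. Menu et al., Phys. Rev. B **110**, 224103 (2024).

[7] S. Capponi, D. Poilblanc, and T. Giamarchi, arXiv:cond-mat/9909360.

[8] B. Valenzuela, S. Fratini, and D. Baeriswyl, arXiv:cond-mat/0302020.

[9] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981); D. H. U. Marchetti and A. Klein, J. Stat. Phys. **64**, 135 (1991).

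[10] P. Lammers, arXiv:2211.14365; D. Bhattacharya, arXiv:2611.29024.

[11] M. V. Menshikov, Sov. Math. Dokl. **33**, 856 (1986).

[12] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976); J. Bricmont, J. L. Lebowitz, and C. E. Pfister, Ann. N.Y. Acad. Sci. **337**, 214 (1980).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[14] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978); J. Fröhlich and Y. M. Park, ibid. **59**, 235 (1978).

[15] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017); M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[16] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[17] S. Lifson and J. L. Jackson, J. Chem. Phys. **36**, 2410 (1962); A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[18] P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986).

## Appendix A: Correlation inequalities

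The general inequalities in this appendix are versions of those in Refs. [13–15]. We derive them in the form needed.

Fix a unit of energy and let $Z_Q=\mathrm{Tr}\,e^{-TH}$, so that $\Delta=\lim_{T\to\infty}T^{-1}\ln(Z_0/Z_1)$. After discretizing time, our path integrals have weights

$$
\exp\Big[-\tfrac12\mathcal A(y)+\int\cos\ell(y)\,J(d\ell)\Big],\qquad y=(\theta,Q).
$$

Here $\mathcal A\ge0$ is a quadratic form, positive definite in $\theta$, and $J$ is a finite positive measure on linear forms $\ell$. The inequalities below do not depend on the time step and pass to the limit. To *stiffen* a model means to increase $\mathcal A$ or $J$. The constraints $\ell=0$ and $\ell\in2\pi\mathbb Z$ are limits of stiffenings.

For two copies $y,y'$, put $y_\pm=(y'\pm y)/2$. Their joint weight is

$$
e^{-\mathcal A(y_+)-\mathcal A(y_-)}\exp\Big[2\int\cos\ell(y_+)\cos\ell(y_-)\,J(d\ell)\Big].
$$

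Expanding the last exponential shows that this is a positive semidefinite kernel in $(y_+,y_-)$. Take $y$ in sector $0$ and $y'$ in sector $Q$. Then $y_+$ and $y_-$ range over the same set, so $(F,G)=\langle F(y_+)G(y_-)^*\rangle$ is a positive semidefinite form. Write $\|F\|^2=(F,F)$. For linear forms $\ell,k$,

$$
\langle\cos\ell\rangle_0-\langle\cos\ell\rangle_Q=2\|\sin\ell\|^2,\qquad\langle\ell^2\rangle_Q-\langle\ell^2\rangle_0=4\|\ell\|^2,\tag{A1}
$$

and, for $Q=0$,

$$
\mathrm{Cov}(\cos\ell,\cos k)=2\|\sin\ell\sin k\|^2,\qquad\mathrm{Cov}(\cos\ell,k^2)=-4\|k\sin\ell\|^2.\tag{A2}
$$

Hence *stiffening increases both $Z_0/Z_Q$ and $\langle\cos\ell\rangle_0$*. In particular $\langle\cos\ell\rangle_0>0$, by comparison with $J=0$.

Integrating the kernel over $\theta_\pm$ shows that $Z_{q+q'}Z_{q-q'}$ is a positive semidefinite kernel in $(q,q')$. The Cauchy-Schwarz inequality at $q,q'=(Q\pm1)/2$ gives

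$$
Z_Q^2Z_1^2\le Z_{Q+1}Z_{Q-1}Z_0^2.\tag{A3}
$$

Next let $\Phi(\ell)=-\ln\langle\cos\ell\rangle_0\ge0$. Cauchy-Schwarz for $e^{i(\ell+k)}$ and $e^{i(\ell-k)}$ gives $\Phi(\ell+k)+\Phi(\ell-k)\le2\Phi(\ell)+2\Phi(k)$. Thus $f(z)=\Phi(\ell+zk)$ obeys $f''\le\langle k^2\rangle_0$. Since $f\ge0$ on $\mathbb R$, it follows that $f'^2\le2\langle k^2\rangle_0f$, and so

$$
\sqrt{\Phi(\ell+k)}\le\sqrt{\Phi(\ell)}+\sqrt{\langle k^2\rangle_0/2}.\tag{A4}
$$

Finally, the non-Gaussian factor has a positive Fourier transform, so a shift of $\theta$ can only lower its Gaussian average. Completing the square gives

$$
\ln\langle e^{\ell}\rangle_0\le\tfrac12\sup_\theta\ell(\theta)^2/\mathcal A(\theta,0).\tag{A5}
$$

*Derivation of Eq. (6).* Let the left and right boundary phases be $2\pi q$ and $2\pi q'$. All mixed second derivatives of the action in $(\theta,q,q')$ are nonpositive, so the weight is log-supermodular. Marginals of log-supermodular weights are log-supermodular [16]. Applying this at $(q,q')=(1,Q)$ and $(0,Q+1)$ gives $Z_{Q-1}Z_{Q+1}\le Z_Q^2$. Together with (A3),

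$$
0\le E_{Q+1}+E_{Q-1}-2E_Q\le2\Delta.
$$

By convexity, this second difference equals $Ka^2S_NW_Q$.

On the ring the second difference still bounds the width of any step that occurs. Add a confinement $b\theta_0^2$ and let $b\to0$. Then (A3) bounds the second difference by $2\Delta^{\rm ring}$, and $\Delta^{\rm ring}\le\Delta$ because freezing ions is a stiffening.

We also have

$$
\frac{2\pi^2g}{N+1}\le\Delta\le2\pi^2g\sum_{r\le N}r^{-2}.\tag{A6}
$$

The left side is the gap after removing the substrate and all couplings with $r>1$. For the right side, use the $Q=0$ ground state as a trial state for $Q=1$. The term linear in $\theta$ vanishes by parity. This completes Eq. (6).

*Classical limit.* Write $\theta_j=2\pi n_j+u_j$ with $n_j\in\mathbb Z$ and $|u_j|\le\pi$. Then $\mathcal B(\theta)\ge(1-\epsilon)\mathcal B(2\pi n)-C_\epsilon\sum_ju_j^2$. As $g\to0$ the substrate energy absorbs the last term. For $Q=1$ we have $\sum_j(n_{j+r}-n_j)^2\ge r$. The classical gap therefore saturates the right side of (A6) as $N\to\infty$, and $W_0\ln N\to\zeta(2)$.

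## Appendix B: Lower bound on the soliton gap

For $\kappa\ge1$ the lower bound is (A6). Let $\kappa<1$ and fix a small $\epsilon>0$. We begin on the ring with $Q=0$ and a confinement $\frac b2\sum_j\theta_j^2$, where $b=\epsilon g/N^2$.

*1. Sum rule.* For $k\in(\pi/N)\mathbb Z$, the eigenvalues of $\mathcal B$ are $\Omega_k=\sum_{r\le N}4\sin^2(kr/2)/r^3$. Let $X$ be a smooth odd function with $X(\theta)-\theta$ periodic. Let $\hat\theta_k$ and $\hat X_k$ be the normalized Fourier modes of $\theta_j$ and $X(\theta_j)$. In the ground state,

$$
\langle\hat\theta_k^\dagger(H-E_0)^{-1}\hat\theta_k\rangle\le\frac1{2(g\Omega_k+b)},\qquad\langle\hat X_k^\dagger(H-E_0)\hat X_k\rangle=\frac{\langle X'^2\rangle}{2\mu}.
$$

The first relation is (A5) to second order in a static source. The second is the $f$-sum rule. By Cauchy-Schwarz,

$$
|\langle\hat\theta_k^\dagger\hat X_k\rangle|\le\frac12\sqrt{\frac{\langle X'^2\rangle}{\mu(g\Omega_k+b)}}.\tag{B1}
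$$

Taking $X=\theta$ and using $\Omega_k\ge4\sin^2(k/2)$ gives

$$
\langle\theta_0^2\rangle=O(\ln^{3/2}N),\qquad\langle(\theta_1-\theta_0)^2\rangle=O(\ln^{1/2}N).\tag{B2}
$$

A better choice produces the band mass. Let $\psi>0$ be the normalized periodic ground state of $H_1=-\partial^2/2\mu-v\cos\theta$. With bars denoting averages over a period, $\mu^*/\mu=\overline{\psi^2}\;\overline{\psi^{-2}}$ [17]. As in Leggett's bound on the superfluid fraction, take $X'=\psi^{-2}/\overline{\psi^{-2}}$.

Since $g,b\to0$, product trial states show that $\langle H_1\rangle$ tends to the bottom of the spectrum of $H_1$. If $\varrho$ is the density of $\theta_0$ modulo $2\pi$, Cauchy-Schwarz gives $\langle\sqrt\varrho|H_1|\sqrt\varrho\rangle\le\langle H_1\rangle$. The operator $H_1$ has a gap on the circle, so $\sqrt\varrho\to\psi$ in $L^2$. Hence $\langle X'^2\rangle\to\mu/\mu^*$.

For small $k\ne0$ we have $\Omega_k\ge k^2(\ln|1/k|-1)$. For fixed $0<s<1$, and uniformly in $1\le j\le N^s$, this implies

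$$
\frac1{2N}\sum_{k\ne0}\frac{1-\cos kj}{\sqrt{\Omega_k}}\le\frac{2+o(1)}\pi\sqrt{s\ln N}.
$$

Indeed, the ranges $|k|\le1/j$ and $|k|\ge1/10$ contribute $O(1)$. In between, after inserting the bound on $\Omega_k$, the cosine contributes $O(1)$ by summation by parts. The remainder is bounded by an integral.

Since $X-\theta$ is bounded, (B1) now yields $\langle(\theta_0-\theta_j)^2\rangle\le(8\kappa\sqrt s+o(1))\ln N$. Write $\mathsf c=\cos(\theta/2)$ and $\mathsf s=\sin(\theta/2)$. By (A4),

$$
\langle\mathsf c_0\mathsf c_j\rangle\ge\tfrac12\big\langle\cos\tfrac{\theta_0-\theta_j}2\big\rangle\ge N^{-\kappa\sqrt s-o(1)}.\tag{B3}
$$

This bound persists under stiffening.

*2. Derivation of Eq. (2).* Work at finite $T$, with $\mathsf c_0$ and $\mathsf s_0$ at time zero. Define

$$
D=\frac{\theta_j(t+\tau)-\theta_j(t-\tau)}{2\tau},\qquad F=\mathsf s_0\sin\theta_j(t),\qquad G=\mathsf s_0D.
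$$

By (A2) and the form inequality $\int D^2dt\le\int\dot\theta_j^2dt$,

$$
\sum_j\int\|F\|^2dt=\tfrac12\partial_v\mathcal M,\qquad\sum_j\int\|G\|^2dt\le\tfrac12\partial_\mu\mathcal M.
$$

In terms of the two copies, with unlabelled factors evaluated at $(j,t)$,

$$
(F,G)=\tfrac14\langle(\mathsf c_0-\mathsf c_0')(\mathsf s'\mathsf c+\mathsf c'\mathsf s)(D'-D)\rangle=-\tfrac12\mathcal M\langle\mathsf c_0\,\mathsf sD\rangle.
$$

We used the parity of each copy, and $\langle\mathsf sD\rangle=0$ by time reversal. The operator identity $\frac12\{[H,\theta_j],\mathsf s_j\}=-2[H,\mathsf c_j]$ shows that $(F,G)\to\mathcal M\,\partial_t\langle\mathsf c_0\mathsf c_j(t)\rangle$ as $\tau\to0$, for $0<t<T$. Cauchy-Schwarz and Fatou's lemma give

$$
4\mathcal M\sum_j\big[\langle\mathsf c_0\mathsf c_j(0)\rangle-\langle\mathsf c_0\mathsf c_j(T/2)\rangle\big]\le\sqrt{\partial_\mu\mathcal M\,\partial_v\mathcal M},
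$$

which becomes Eq. (2) as $T\to\infty$.

Along the segment $(\mu+z,v+z)$, $0\le z\le\epsilon$, it follows that $\partial_z\ln\mathcal M\ge8\sum_j\mathrm{Cov}(\mathsf c_0,\mathsf c_j)$. By (A4) and (B2), $|\ln\mathcal M|=O(\ln^{3/2}N)$. Hence the sum of covariances is $O(\ln^{3/2}N)$ at some $z$.

All terms in this sum are nonnegative, so one with $1\le j\le N^s$ is at most $N^{-s+o(1)}$. For $s>\kappa^2$ this is negligible compared with (B3), so $\mathcal M^2\ge N^{-\kappa\sqrt s-o(1)}$. Using monotonicity in $z$ and letting $s\downarrow\kappa^2$, we find $\mathcal M^2\ge N^{-\kappa^2-o(1)}$ at $z=\epsilon$.

By (A4) and the second estimate in (B2), the same bound holds for the interpolated field. Now freeze half of the ring. The confinement then satisfies $b\sum_j\theta_j^2\le\epsilon g\mathcal B$. Therefore the clamped chain with parameters $(\mu+\epsilon,v+\epsilon,(1+\epsilon)g)$ obeys

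$$
\min_x\langle\cos(\theta(x)/2)\rangle_0^2\ge N^{-\kappa^2-o(1)}.\tag{B4}
$$

*3. Derivation of Eq. (3).* Consider the auxiliary chain with couplings $(zu,zw)$, $0\le z\le1$. Put $\mathcal M_Q(x)=\langle\cos(\theta(x)/2)\rangle_Q$, and use the form $(\cdot,\cdot)$ for sectors $0$ and $1$. The Hellmann-Feynman theorem and (A1) give

$$
\partial_z\Delta=2\int\big(w\|\partial_x\theta\|^2+u\|\sin\theta\|^2\big)dx\ge4\sqrt{uw}\int|(\sin\theta,\partial_x\theta)|\,dx.
$$

By the parity of sector $0$,

$$
(\sin\theta,\partial_x\theta)=\tfrac12\langle(\mathsf s'\mathsf c+\mathsf c'\mathsf s)(\partial_x\theta'-\partial_x\theta)\rangle=-\mathcal M_0^2\,\partial_x(\mathcal M_1/\mathcal M_0).
$$

The ratio $\mathcal M_1/\mathcal M_0$ equals $1$ at $x=0$ and $-1$ at $x=N+1$. The last integral is therefore at least $2\min_x\mathcal M_0^2$, and $\mathcal M_0$ increases with $z$. Integration over $z$ proves Eq. (3).

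*4. Removal of the auxiliary potential.* Start from the chain in (B4) and add the gradient term with $w=\epsilon g$. We compare the potential between the sites with a small increase of the original parameters.

Divide time into intervals $I$ of length $g^{-1/2}$, and call $[j,j+1)\times I$ a cell. Set $n=\lceil6/\epsilon\rceil$ and $\lambda=\epsilon/n$. Let $\chi$ be the Gaussian process on $I$ with action $\frac\lambda2\int_I(\dot\chi^2+g\chi^2)\,dt$ and free ends. Its variance is at most $2/(\lambda\sqrt g)$. Multiply the path weight by

$$
\exp\Big[N^{-\epsilon}\sum_I\int\Gamma_{x,I}\,dx\Big],\qquad\Gamma_{x,I}=\mathbb E_\chi\exp\Big[\lambda\int_I\cos\big(\theta(x,t)+\chi(t)\big)dt\Big],\tag{B5}
$$

and call the resulting partition function $\hat Z_Q$.

Expanding $\Gamma$ in powers of $\lambda$ produces cosines of linear forms with positive coefficients. Keeping only the first order softens the model. Hence $\hat Z_0/\hat Z_1$ is at least the corresponding ratio for the auxiliary chain with

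$$
u=N^{-\epsilon}\lambda e^{-1/(\lambda\sqrt g)}=N^{-\epsilon-o(1)}.
$$

Alternatively, expand the outer exponential in (B5) as a sum over insertions of $\Gamma$. Given the paths, the numbers of insertions in the cells are independent Poisson variables. Their means are at most $N^{-\epsilon}e^{\lambda/\sqrt g}\le N^{-\epsilon/2}$, so each exceeds $n$ with probability at most $N^{-3}$. Terms with at most $n$ insertions per cell thus carry a fraction at least $e^{-CT/N^2}$ of $\hat Z_0$.

Each such term is a model of Appendix A, with the $\chi$'s as additional variables. Stiffen it by imposing $\theta(x,t)+\chi(t)=\theta_j(t)$ for every insertion, where $j=\lfloor x\rfloor$. The cosines now sit on the sites and raise $v$ by at most $\epsilon$. The actions of the $\chi$'s add up to at most

$$
\frac\epsilon2\sum_j\int\big[(\dot\theta_{j+1}-\dot\theta_j)^2+g(\theta_{j+1}-\theta_j)^2\big]dt\le\int\Big[2\epsilon\sum_j\dot\theta_j^2+\frac{\epsilon g}2\mathcal B\Big]dt.
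$$

Every such term is therefore softer than the chain (1) with parameters $(\mu+5\epsilon,v+2\epsilon,(1+3\epsilon)g)$. Denote that chain by a prime. Summing the terms gives $\hat Z_1/\hat Z_0\ge e^{-CT/N^2}Z_1'/Z_0'$. With Eqs. (3) and (B4),

$$
\Delta'\ge\Delta_{u,w}-CN^{-2}\ge N^{-\kappa^2-\epsilon/2-o(1)}.
$$

Finally, lower the starting parameters so that the primed chain is the given one, and let $\epsilon\to0$. Since $\kappa$ is continuous in the parameters, the lower bound in Eq. (5) follows.

## Appendix C: Upper bound on the soliton gap

The argument combines spin waves in the spirit of Ref. [9] with the decomposition of sparse random sets into islands [18].

Fix $0<\gamma<\min(\kappa^2,1)$. We choose, in this order, a small $\epsilon$, a large integer $t_0$ and a large $N$. Then $T\to\infty$ through multiples of $t_0^2$. Constants $C,c>0$ may depend on $\epsilon$, but not on $t_0,N,T$. Constants in $O(\epsilon)$ are absolute. Define

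$$
L_0=10t_0^2,\qquad L_{k+1}=L_k^{1+\epsilon},\qquad\lambda_k=L_{k+1}/L_k,\qquad s_k=\ln L_k/\ln N.
$$

Let $L=L_n$ be the largest of these scales not exceeding $N^\gamma$. We show that $\Delta\le C/L$. Since $L\ge N^{\gamma/(1+\epsilon)}$, this proves the upper bound in Eq. (5).

*1. Integer heights.* Let $h_j$ rise linearly from $0$ to $2\pi$ across the strip $|j-N/2|\le L/2$, and be constant on either side. Then $g\mathcal B(h)\le4\pi^2gS_N/L\le C/L$.

Call $(j,t)$ with $1\le j\le N$ and $t\in t_0\mathbb Z$ a vertex. A link joins successive vertices of one ion. Write $\phi=\theta-Qh=\bar\phi+\xi$, where $\bar\phi$ interpolates $\phi$ linearly along links. We have

$$
\int\mathcal B(\theta)\,dt\le(1+\epsilon)t_0\sum_{t\in t_0\mathbb Z}\mathcal B(\phi(t))+C\sum_j\int\xi_j^2\,dt+CTQ^2\mathcal B(h).
$$

Stiffen the model by substituting the right side and imposing $\theta\in2\pi\mathbb Z$ at all vertices. The paths on different links can then be integrated independently. This gives $Z_1/Z_0\ge e^{-CT/L}Y_1/Y_0$, where

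$$
Y_Q=\sum_\theta\prod_ep(x_e)\exp\Big[-\frac{(1+\epsilon)gt_0}2\sum_t\mathcal B(\theta(t)-Qh)\Big]=Y_{-Q}.\tag{C1}
$$

Here $x_e\in2\pi\mathbb Z$ is the increment along the link $e$. The weight $p(x)$ is the one-ion path integral from $0$ to $x$ in time $t_0$, with the additional action $Cg\int\xi^2dt$.

As $N\to\infty$, $p(x)$ tends to

$$
\langle x|e^{-t_0H_1}|0\rangle=\int_{-1/2}^{1/2}dk\,e^{ikx}\sum_\alpha|u_{\alpha k}(0)|^2e^{-t_0\mathcal E_\alpha(k)},
$$

where $u_{\alpha k}$ and $\mathcal E_\alpha$ are the Bloch functions and bands. After normalization this is the characteristic function of a random momentum $k$. By Laplace's method, $\sqrt{t_0}\,k$ converges with its moments to a Gaussian of variance $\mu^*$.

Define $G(x)=p(0)e^{-\tilde\mu x^2/2t_0}$, with $\tilde\mu$ fixed by $G(2\pi)=p(2\pi)$. Let $N\to\infty$ and then $t_0\to\infty$. Then $\tilde\mu\to\mu^*$, and $G/p\to1$ uniformly on $|x|\le A\sqrt{t_0}$ for every fixed $A$. Moreover, (A3) applied to one link bounds the second differences of $-\ln p$ by those of $-\ln G$. Hence $p\ge G$ on all of $2\pi\mathbb Z$.

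*2. Rigid links.* Expand $p=G+(p-G)$ on every link. Call a link *rigid* if it carries the second term, and record its increment. All probabilities below refer to the normalized terms of $Y_0$.

Given the heights, links are independently rigid with probability $1-G/p$. The action dominates the bare kinetic term. By (A5) and Chernoff's bound, any $l$ given links all have $|x_e|>A\sqrt{t_0}$ with probability at most $(2e^{-\mu A^2/2})^l$. Choose $A$ large, and then $t_0$ and $N$. Any $l$ given links are then all rigid with probability at most $e^{-2l/\epsilon}$.

Group the links of each ion into windows of $t_0$ consecutive links. A window is *bad* if more than $\epsilon t_0$ of its links are rigid. Any $l$ given windows are all bad with probability at most $(2^{t_0}e^{-2t_0})^l\le e^{-t_0l}$.

A *run* $\rho$ is a maximal set of vertices connected by rigid links, possibly a single vertex. Call a function admissible if it is constant on runs and vanishes on the frozen ions. For fixed rigid links and increments, the term in (C1) is a Gaussian integral over $\phi$, with one $2\pi$-periodic delta function of $\phi+Qh$ per run. The Gaussian measure need not be centered, but it does not depend on $Q$. Its covariance is the inverse, on admissible functions, of

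$$
\mathcal D(f)=\frac{\tilde\mu}{t_0}\sum_e(\nabla_ef)^2+(1+\epsilon)gt_0\sum_t\mathcal B(f(t)).
$$

*3. Removal of the constraints.* Suppose admissible functions $f_i$ and variances $\nu_i$ satisfy

$$
\mathcal D\Big(\sum_iz_i\sqrt{\nu_i}f_i\Big)\le\sum_iz_i^2\quad\text{for all real }z_i.\tag{C2}
$$

Then $\sum_i\nu_if_i\otimes f_i\le\mathcal D^{-1}$. Hence $\phi$ is the sum of $\sum_i\chi_if_i$ and an independent Gaussian remainder, where the $\chi_i$ are independent centered Gaussians of variances $\nu_i$. These components can be split off successively. Later choices may depend on earlier outcomes, provided (C2) holds for every resulting family.

Let $\vartheta_\nu(y)=\sum_{l\in\mathbb Z}e^{ily-\nu l^2/2}$. Then $\vartheta_\nu/2\pi$ is the density modulo $2\pi$ of a Gaussian of variance $\nu$, and $(\ln\vartheta_\nu)''\ge-1/\nu$. For large $\nu$,

$$
\vartheta_\nu=(1-8e^{-\nu/2})+8e^{-\nu/2}\tilde\vartheta_\nu,\qquad\tfrac12\le\tilde\vartheta_\nu\le\tfrac32,\qquad(\ln\tilde\vartheta_\nu)''\ge-1,\tag{C3}
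$$

because $\tilde\vartheta_\nu\to1+\frac14\cos y$ with all derivatives.

First split off the indicator function of each run, with

$$
\nu_\rho=\epsilon^2\big(4\tilde\mu/t_0+10gt_0|\rho|\big)^{-1}.
$$

This family satisfies (C2) with $\epsilon^2\sum z_i^2$ on the right. Averaging over $\chi_\rho$ turns each delta function into a factor $\vartheta_{\nu_\rho}$.

A run that meets no bad window has $|\rho|\le2t_0$, and hence $\nu_\rho\ge ct_0$. Expand its factor by (C3), and delete the run if the constant term is chosen. Conditionally on the remainder field, such runs survive independently, each with probability at most $16e^{-\nu_\rho/2}$. Runs that meet a bad window are all kept.

Let $X_0$ be the set of vertices of the remaining runs. Each of these runs carries a positive periodic factor $w_\rho$ with $(\ln w_\rho)''\ge-|\rho|$.

We now pass from $X_k$ to $X_{k+1}$, for $k<n$. Call $z\in X_k$ isolated if no point of $X_k$ lies at a Euclidean distance in $(L_k,L_{k+1}/4]$ from it. The points of $X_k$ within $L_k$ of $z$ form its *island*. Two isolated points either define the same island or are more than $L_{k+1}/4$ apart. A run or bad window that meets an island is contained in it.

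Choose one isolated center $z_I$ for each island $I$. We process only islands whose centers are at least $L_{k+1}/2$ from the frozen ions. For each of them, Step 4 constructs an admissible function $f_I$ which equals $1$ on $I$, vanishes on $X_k\setminus I$, and is constant on every previously deleted island. Its variance is

$$
\nu_k=2\mathcal K_k\ln\lambda_k,\qquad\mathcal K_k=\frac{(1-C_0\epsilon)\kappa}{\sqrt{\epsilon+s_{k+1}}},\tag{C4}
$$

where $C_0$ is an absolute constant.

The variable $\chi_I$ shifts the arguments of all factors in $I$ equally, and it matters only modulo $2\pi$. Expand its density by (C3).

- In the constant term, integrate over $\chi_I$ and delete $I$. The resulting factor $\int_0^{2\pi}d\chi\prod_{\rho\subset I}w_\rho(\,\cdot+\chi)$ is invariant under constant shifts, so later steps do not affect it.
- In the other term, record $\chi_I$ and keep $I$.

Given the earlier outcomes and the remainder field, the weight factorizes over the $\chi_I$. Since $\tilde\vartheta\le3/2$, the islands survive independently, each with probability at most $16\lambda_k^{-\mathcal K_k}$. The points not deleted form $X_{k+1}$.

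*4. Construction of the $f_I$.* Put

$$
R_k=L_{k+1}L_k^{-\epsilon^2},\qquad c_k=g_0(\epsilon+s_{k+1}),\qquad|(x,t)|_k^2=x^2/c_k+t^2/\mu^*.
$$

This norm is within a factor $C$ of the Euclidean one. The *disc* of a level-$i$ island is the Euclidean disc of radius $R_i$ around its center.

For $i<k$, define a map $P_i$ that is radial, in the norm $|\cdot|_k$, around each level-$i$ center. It collapses a ball of radius $CR_i$, containing the doubled disc, to the center. It is the identity outside disjoint balls of radius $cL_{i+1}$, and is linear in the radius in between. Its Lipschitz constant is at most $1+CL_i^{-\epsilon^2}$.

For large $t_0$, the composition $P_{i-1}\circ\cdots\circ P_0$ moves points by at most $\epsilon L_i$ in either norm. Therefore $P=P_{k-1}\circ\cdots\circ P_0$ is constant on every earlier disc. It is $(1+\epsilon)$-Lipschitz and moves points by at most $\epsilon L_k$.

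Let $\varphi(r)$ equal $1$ for $r\le CL_k$, vanish for $r\ge cR_k$, and be linear in $\ln r$ in between. Set $b_I(z)=\varphi(|P(z)-z_I|_k)$. This function equals $1$ within distance $2L_k$ of $z_I$, vanishes outside the disc of $I$, and is constant on all earlier discs. In particular, almost everywhere at most one $b_I$ has nonzero gradient.

The unit ball of $|\cdot|_k$ has area $\pi\sqrt{\mu^*c_k}$, and the logarithm of the ratio of the two radii is $(1-O(\epsilon))\ln\lambda_k$. Radial integration gives

$$
\mu^*\|\partial_tb_I\|_2^2+c_k\|\partial_xb_I\|_2^2\le(1+O(\epsilon))\frac{2\pi\sqrt{\mu^*c_k}}{\ln\lambda_k}.\tag{C5}
$$

To obtain admissible functions, reparametrize the time of each ion by a map $\tau_j$ that fixes the ends of all windows. In a bad window, $\tau_j(t)=t$. In any other window, $\tau_j$ is constant along rigid links and has equal increments, at most $t_0/(1-\epsilon)$, along the other links. For a function $b$ define

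$$
\tilde b(j,t)=b^{(j)}(\tau_j(t)),\qquad b^{(j)}(t)=\int_{j-1/2}^{j+1/2}b(x,t)\,dx.
$$

Take $f_I=\tilde b_I$. Its value at a vertex depends on $b_I$ only within distance $L_0$, so it has the three properties required in Step 3. It is also admissible, because every bad window lies in $I$, in $X_k\setminus I$, or in a deleted island.

It remains to check (C2). For $t'$ in the link starting at $t$, the square $|\tilde b(j,t)-b^{(j)}(t')|^2$ is at most $t_0^2\int(\partial_tb^{(j)})^2$, integrated over that window. Replacing $\tilde b$ by $b^{(j)}$ in the spatial part of $\mathcal D$ thus costs a factor $1+\epsilon$ and an error $Cgt_0^4\|\partial_tb\|_2^2$. The error is negligible for large $N$. Cauchy-Schwarz on each link and Jensen's inequality in $x$ then give

$$
\mathcal D(\tilde b)\le(1+O(\epsilon))\Big[\mu^*\|\partial_tb\|_2^2+g\sum_{r\ge1}r^{-3}\|\nabla_rb\|_2^2\Big],\tag{C6}
$$

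where $\nabla_rb(x,t)=b(x+r,t)-b(x,t)$.

Let $b=\sum_kb_k$, with $b_k$ a linear combination of the level-$k$ functions $b_I$. Poincaré's inequality on their disjoint discs gives $\|b_k\|_2\le L_{k+1}\|\partial_tb_k\|_2$. Split the levels according to whether $L_{k+1}>r$. The gradients are disjointly supported and $\sum_{L_{k+1}\le r}L_{k+1}\le2r$, so

$$
\|\nabla_rb\|_2^2\le(1+\epsilon)r^2\sum_{L_{k+1}>r}\|\partial_xb_k\|_2^2+Cr\sum_{L_{k+1}\le r}L_{k+1}\|\partial_tb_k\|_2^2.
$$

Sum this with the weights $gr^{-3}$. The first term has coefficient $g\sum_{r<L_{k+1}}1/r\le c_k$. The second contributes at most $Cg\|\partial_tb\|_2^2$. Hence

$$
\mathcal D(\tilde b)\le(1+O(\epsilon))\sum_k\big(\mu^*\|\partial_tb_k\|_2^2+c_k\|\partial_xb_k\|_2^2\big).
$$

By (C4) and (C5), for large enough $C_0$ the $f_I$ satisfy (C2) with $(1-\epsilon^2)\sum z_i^2$ on the right. Cauchy-Schwarz then gives (C2) for the runs and islands together.

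*5. Few points survive.* Let $\Sigma$ be a set of vertices farther than $L_k$ from each other and from the frozen ions. We claim that

$$
\mathrm{Prob}(\Sigma\subset X_k)\le q_k^{|\Sigma|},\qquad q_0=e^{-ct_0},\qquad q_{k+1}=16\lambda_k^{-\mathcal K_k}q_k+L_{k+1}^2q_k^2.\tag{C7}
$$

A point of $X_0$ either belongs to a surviving short run, or one of the at most four windows of its ion within distance $t_0^2$ is bad. These runs and windows are distinct for different points of $\Sigma$. This proves the case $k=0$.

A point of $\Sigma\subset X_{k+1}$ either belongs to a surviving island, or has a partner in $X_k$ at a distance in $(L_k,L_{k+1}/4]$. There are at most $L_{k+1}^2$ possible partners. The islands of different points are distinct, and $\Sigma$ together with the partners meets the hypothesis at level $k$. Summing over the alternatives proves (C7).

Let $\eta=\kappa/\sqrt\gamma-1>0$ and $\mathcal K(s)=(1-(C_0+2)\epsilon)\kappa/\sqrt{\epsilon+s}$. We show by induction that, for $k\le n$,

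$$
q_k\le N^{-\int_0^{s_k}\mathcal K(s)ds}\le L_k^{-2-\eta}.\tag{C8}
$$

The second inequality holds for small $\epsilon$, because $\mathcal K$ decreases and its mean over $[0,\gamma]$ tends to $2+2\eta$. The first holds at $k=0$ for large $t_0$.

If (C8) holds at $k$, then $L_{k+1}^2q_k\le\lambda_k^{2-\eta/\epsilon}\le\lambda_k^{-\mathcal K_k}$, since $\mathcal K_k\le\kappa/\sqrt\epsilon$. Thus

$$
q_{k+1}\le17\lambda_k^{-\mathcal K_k}q_k\le\lambda_k^{-(1-\epsilon)\mathcal K_k}q_k.
$$

Since $s_{k+1}=(1+\epsilon)s_k$, we have $(1-\epsilon)\mathcal K_k\ge\mathcal K(s)$ on $[s_k,s_{k+1}]$. This closes the induction.

*6. Cost of a soliton.* We have obtained an exact representation $Y_Q=\int F(Q)\,d\Pi$. The positive measure $\Pi$ on outcomes and remainder fields does not depend on $Q$, and

$$
F(Q)=\prod_{I\text{ deleted}}\Big[\int_0^{2\pi}d\chi\prod_{\rho\subset I}w_\rho(y_\rho+Qh_\rho+\chi)\Big]\prod_{\rho\subset X_n}w_\rho(y_\rho+Qh_\rho).
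$$

Here $y_\rho$ is independent of $Q$, and $h_\rho$ is the value of $h$ on the run.

For integer $Q$ we may replace $h$ by a smaller function $\tilde h$. On a deleted level-$k$ island, take $\tilde h=h-h(z_I)$, so that $|\tilde h|\le2\pi L_k/L$. On $X_n$, reduce $h$ modulo $2\pi$. In both cases $\tilde h$ vanishes at distance greater than $L$ from the strip. Its support therefore has at most $CLT$ vertices, all farther than $L$ from the frozen ions.

Products and integrals of log-convex functions are log-convex. The bound $(\ln w_\rho)''\ge-|\rho|$ therefore implies

$$
\ln F(1)+\ln F(-1)-2\ln F(0)\ge-\sum_{z\in X_0}\tilde h(z)^2.
$$

Using $Y_1=Y_{-1}$, Jensen's inequality, (C7) and (C8), we conclude that

$$
\ln\frac{Y_0}{Y_1}\le\frac12\,\mathbb E\sum_{z\in X_0}\tilde h(z)^2\le CLT\sum_{k=0}^nq_k\frac{L_k^2}{L^2}\le\frac{CT}L.
$$

Together with Step 1, this gives $\Delta\le C/L$ and completes the proof of the theorem. ∎
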